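\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\bb}{\mathfrak b}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\QL}{\mathrm{Q}_{\rm L}}
\newcommand{\QB}{\mathrm{Q}_{\rm B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Pointwise bounds by reflection]{Pointwise bounds for the Landau and Boltzmann equations by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
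We give a short proof of the weighted $L^\infty$ estimate of Golding, Henderson, and Silvestre for the space-inhomogeneous Landau and Boltzmann equations. At a given velocity, both collision operators see only the even part of the distribution about that velocity. Once they are written in terms of this even part, a single elementary lemma bounds both integrands pointwise. The argument covers every decay exponent $m>d+\gamma+2$. In particular, the threshold in the Boltzmann case is explicit and independent of the angular kernel.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

The subject of this note is the decay in velocity of nonnegative solutions to
\begin{equation}\label{eq:kinetic}
    (\partial_t+v\cdot\nabla_x)f=\Q(f,f)
    \qquad\text{in }(0,T]\times\Omega\times\R^d,
\end{equation}
where $d\ge2$, $\Omega$ is $\T^d$ or $\R^d$, and $\Q$ is a collision operator of Landau or Boltzmann type. A bounded solution can become singular by losing this decay, as happens for the Landau equation with very hard potentials~\cite{BCGJVY}. Golding, Henderson, and Silvestre~\cite{GHS} proved that polynomial decay of high enough order persists as long as $\sup_{x,v}\brak{v}^{d+\gamma}f$ is integrable in time. From this estimate they derived a continuation criterion and obstructions to lifting Euler implosions to~\eqref{eq:kinetic}. Our purpose is to give a simpler proof of their estimate.

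Pointwise polynomial bounds for the homogeneous cutoff Boltzmann equation go back to Carleman~\cite{Carleman} and Arkeryd~\cite{Arkeryd}. Comparison arguments were developed by Gamba, Panferov, and Villani~\cite{GPV} and, without cutoff, by Silvestre~\cite{Silvestre} and by Imbert, Mouhot, and Silvestre~\cite{IMS}. All of these rely on control of hydrodynamic quantities, which the estimate of~\cite{GHS} does not require. Related results for the Landau--Coulomb and Landau--Fermi--Dirac equations are in~\cite{GH1,GH2}.

\subsection{Main result}

\subsubsection{The collision operators}

Let $\Pi(z)$ be the orthogonal projection onto $z^\perp$. For $\gamma\in[-d,1]$, with $\gamma>-2$ if $d=2$, the Landau operator is
\begin{equation}\label{eq:Landau}
    \QL(f,f)(v)=\nabla_v\cdot\int_{\R^d}|v-w|^{2+\gamma}\,\Pi(v-w)
    \big[f(w)\nabla f(v)-f(v)\nabla f(w)\big]\dd w .
\end{equation}
For any $\gamma>-d$, the Boltzmann operator is
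\begin{equation}\label{eq:Boltzmann}
    \QB(f,f)(v)=\int_{\R^d}\int_{\Sp^{d-1}}
    \big[f(v')f(v_*')-f(v)f(v_*)\big]\,
    |v-v_*|^\gamma\, b(\sin\tfrac\theta2)\dd\sigma\dd v_*,
\end{equation}
where $\theta\in[0,\pi]$ is the angle between $\sigma$ and $v-v_*$, and
\begin{equation}\label{eq:collision}
    v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,
    \qquad
    v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\end{equation}
As in~\cite{GHS}, the only hypothesis on the angular kernel $b\ge0$ is
\begin{equation}\label{eq:Lambda}
    \Lambda\coloneqq\int_{\Sp^{d-1}}\sin^2(\tfrac\theta2)\,b(\sin\tfrac\theta2)\dd\sigma<\infty .
\end{equation}
If $b$ is not integrable, \eqref{eq:Boltzmann} is the usual principal value, that is, the limit as $\eps\to0$ of the integral over $\{\theta>\eps\}$.

\subsubsection{The a priori estimate}

The following is~\cite[Theorem~1.1]{GHS} with an explicit threshold. The class of solutions is recalled in Section~\ref{ss:solution}.

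\begin{theorem}\label{thm:main}
Let $\Q$ be $\QL$ or $\QB$, and let $m>m_0\coloneqq d+\gamma+2$. Every solution $f\ge0$ of~\eqref{eq:kinetic} with initial data $f_{\rm in}\in L^\infty_m$ satisfies
\begin{equation}\label{eq:main}
    \norm{f(t)}_{L^\infty_m}
    \le\norm{f_{\rm in}}_{L^\infty_m}
    \exp\left(C\int_0^t\norm{f(\tau)}_{L^\infty_{d+\gamma}}\dd\tau\right)
    \qquad\text{for all }t\in[0,T].
\end{equation}
Here $C=C_0$ for $\QL$ and $C=C_0\Lambda$ for $\QB$, where $C_0$ depends only on $d$, $\gamma$, and $m$.
\end{theorem}

For the Landau equation, $m_0$ is the same as in~\cite{GHS}. For the Boltzmann equation, the threshold obtained there is not explicit and depends on $b$.

\medskip
\noindent\textbf{Idea of the proof.}

\smallskip

By the maximum principle, it is enough to estimate $\Q(f,f)$ at a velocity $v$ where $\brak{\cdot}^mf$ is largest. The number $\Q(f,f)(v)$ does not change if $f$ is averaged with its reflection through $v$. After recentering and rescaling, this average is an even function $F$ with
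\[
    F(0)=1
    \qquad\text{and}\qquad
    F(z)\le\tfrac12\big(|z-e|^{-m}+|z+e|^{-m}\big)
\]
for some unit vector $e$. In terms of $F$, the Boltzmann integrand can be taken to be
\[
    F(y)F(z)-\cos^{m_0}(\tfrac\theta2)\,F(z)-\sin^{m_0}(\tfrac\theta2)\,F(y),
    \qquad\text{where } y\perp z \text{ and } |y|=|z|\tan\tfrac\theta2 .
\]
If $z$ is near one of the poles $\pm e$, then $y$ is nearly orthogonal to $e$, and this forces $F(y)\le\cos^{m_0}(\theta/2)$. The integrand is then nonpositive, however large $F(z)$ may be. The same holds with $y$ and $z$ exchanged. If neither point is near a pole, the integrand is $O(\theta^2)$, because an even barrier has no linear term.

\medskip
\noindent\textbf{Relation to earlier arguments.}

\smallskip

From~\cite{GHS} we take the reduction to a contact point estimate, the rescaling by the contact velocity, and the insight that small velocities contribute with a good sign. A version of the last appears in~\cite{IMS}. The difference lies in the proof of the contact point estimate, chiefly for the Boltzmann operator. In~\cite{GHS}, $f$ is truncated at small velocities. The effect of the truncation is computed with two Carleman changes of variables and a stereographic projection, and its sign is found from the continuity of a singular hyperplane integral and a limit $m\to\infty$. The truncated function is then treated with a second decomposition of the operator, and $|v|\le1$ is a separate case. Here these steps are replaced by one identity (Lemma~\ref{lem:Boltzmann_form}) and a pointwise bound on its integrand. No result of~\cite{GHS} is used.

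Several of our tools have precedents. Symmetric differences are the standard way to remove the first order term from a nonlocal operator. The dilation in Lemma~\ref{lem:Boltzmann_form} is the mechanism behind the cancellation lemma of Alexandre, Desvillettes, Villani, and Wennberg~\cite{ADVW}. Sharing the loss term with weights $\cos^2(\theta/2)$ and $\sin^2(\theta/2)$ is in the spirit of Povzner's inequality~\cite{Povzner}. For hard spheres in three dimensions, where $m_0=6$, Zhu~\cite[Lemma~4.1]{Zhu} recently compared the gain and loss terms for all $m>6$. That proof also integrates over pairs of orthogonal directions and uses the near-orthogonality described above. It truncates $f$ and estimates the gain term by itself, which requires an integrable kernel.

\subsection{Organization}

Section~\ref{sec:prelim} expresses both operators through the even part of $f$. Section~\ref{sec:propagation} reduces Theorem~\ref{thm:main} to the contact point estimate, Lemma~\ref{lem:contact}. The bounds on the even part are in Section~\ref{sec:even}. We apply them to the Landau operator in Section~\ref{sec:Landau} and to the Boltzmann operator in Section~\ref{sec:Boltzmann}.

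\subsection{Notation}

We write $\brak{v}=\sqrt{1+|v|^2}$ and $\norm{f}_{L^\infty_k}=\sup_{x,v}\brak{v}^k|f|$. Throughout,
\[
    n=d+\gamma,\qquad m>m_0=n+2,\qquad s=\sin\tfrac\theta2,\qquad c=\cos\tfrac\theta2 .
\]
Thus $n>0$, except for the Landau operator with $\gamma=-d$, where $n=0$. Constants implied by $\lesssim$ depend only on $d$, $\gamma$, and $m$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The collision operators in terms of the even part}

Let $f\in C^2(\R^d)\cap L^\infty_m$ be nonnegative, and fix $v$ with $f(v)>0$. Set $R=\brak{v}$ and
\begin{equation}\label{eq:F}
    F(z)\coloneqq\frac{f(v+Rz)+f(v-Rz)}{2f(v)} .
\end{equation}
Then $F$ is even and nonnegative, $F(0)=1$, and $D^2F(0)=R^2D^2f(v)/f(v)$.

\subsubsection{The Landau operator}

Expanding the divergence in~\eqref{eq:Landau} gives the familiar form
\[
    \QL(f,f)(v)=\kappa f(v)^2+\int_{\R^d}f(w)
    \Big[|v-w|^2\tr\big(\Pi(v-w)D^2f(v)\big)+(d-1)\,n\,f(v)\Big]|v-w|^\gamma\dd w,
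\]
where $\kappa=0$ if $n>0$ and $\kappa=(d-1)|\Sp^{d-1}|$ if $n=0$. Substitute $w=v+Rz$. The factor multiplying $f(w)$ is even in $z$, so
\begin{equation}\label{eq:Landau_form}
    \frac{\QL(f,f)(v)}{R^nf(v)^2}
    =\kappa+\int_{\R^d}F(z)\Big[|z|^2\tr\big(\Pi(z)D^2F(0)\big)+(d-1)\,n\Big]|z|^\gamma\dd z .
\end{equation}

\subsubsection{The Boltzmann operator}

Let $\cO$ be the set of ordered orthonormal pairs $(\xi,\eta)$ in $\R^d$. The group $O(d)$ acts transitively on $\cO$, so $\cO$ carries exactly one invariant probability measure $\mu$. Under $\mu$, either vector is uniform on the sphere, and the other is uniform among the unit vectors orthogonal to it. For any orthogonal $2\times2$ matrix $(a_{ij})$, the map
\begin{equation}\label{eq:O2}
    (\xi,\eta)\mapsto(a_{11}\xi+a_{12}\eta,\ a_{21}\xi+a_{22}\eta)
\end{equation}
sends $\cO$ to itself and commutes with the action of $O(d)$. By uniqueness, it preserves $\mu$. We also set
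\[
    \beta(\theta)=|\Sp^{d-1}|\,|\Sp^{d-2}|\,(\sin\theta)^{d-2}\,b(s),
    \qquad\text{so that}\qquad
    \int_0^\pi s^2\beta(\theta)\dd\theta=|\Sp^{d-1}|\,\Lambda ,
\]
with the convention $|\Sp^0|=2$.

\begin{lemma}\label{lem:Boltzmann_form}
We have $\QB(f,f)(v)=R^nf(v)^2\int_0^\pi J(\theta)\beta(\theta)\dd\theta$, where
\begin{equation}\label{eq:J}
    J(\theta)=\int_0^\infty\!\!\int_{\cO}
    \Big[F(sr\xi)F(cr\eta)-c^{m_0}F(cr\eta)-s^{m_0}F(sr\xi)\Big]
    \dd\mu(\xi,\eta)\,r^{n-1}\dd r .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\beta$ is integrable. In~\eqref{eq:Boltzmann}, use the polar coordinates $v-v_*=Rr\omega$ and $\sigma=\omega\cos\theta+\nu\sin\theta$, with $(\omega,\nu)\in\cO$. Then
\[
    |v-v_*|^\gamma\, b(s)\dd\sigma\dd v_*=R^n\dd\mu(\omega,\nu)\,r^{n-1}\dd r\,\beta(\theta)\dd\theta ,
\]
and the half-angle formulas turn~\eqref{eq:collision} into
\[
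    v'=v+Rsr\xi,\qquad v_*'=v+Rcr\eta,
    \qquad\text{where}\quad(\xi,\eta)=(-s\omega+c\nu,\ -c\omega-s\nu).
\]
Fix $\theta\in(0,\pi)$, and write $\iint$ for integration against $\dd\mu\,r^{n-1}\dd r$. By~\eqref{eq:O2}, each of the four pairs $(\pm\xi,\pm\eta)$ has law $\mu$. Averaging the gain term over these four pairs, and the loss term over $\pm\omega$, we get
\begin{equation}\label{eq:gain_loss}
    \frac1{f(v)^2}\iint\big[f(v')f(v_*')-f(v)f(v_*)\big]=\iint F(sr\xi)F(cr\eta)-L,
    \qquad L\coloneqq\iint F(r\omega).
\end{equation}
Both terms are finite, uniformly in $\theta$, because $F\in L^\infty_m$ and $\max(s,c)\ge1/\sqrt2$. Dilating $r$ gives $\iint F(cr\eta)=c^{-n}L$ and $\iint F(sr\xi)=s^{-n}L$. Therefore
\[
    L=c^2L+s^2L=\iint\big[c^{m_0}F(cr\eta)+s^{m_0}F(sr\xi)\big],
\]
and~\eqref{eq:gain_loss} equals $J(\theta)$, as claimed.

For general $b$, apply this on $\{\theta>\eps\}$ and let $\eps\to0$. The limit exists by~\eqref{eq:Lambda}. Indeed, $F$ is even, bounded, and $C^2$, so $|F(z)-1|/|z|^2$ is bounded, and hence $J(\theta)=\iint F(cr\eta)[F(sr\xi)-c^n]=O(s^2)$ as $\theta\to0$.
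\end{proof}

\subsection{Notion of solution}\label{ss:solution}

A solution is a continuous function $f\ge0$ on $[0,T]\times\Omega\times\R^d$ such that, for $t>0$, the derivatives $(\partial_t+v\cdot\nabla_x)f$ and $D_v^2f$ are continuous and~\eqref{eq:kinetic} holds pointwise. We assume, with no rate, that $\brak{v}^mf$ vanishes at infinity in $[0,T]\times\Omega\times\R^d$. These are the standing assumptions of~\cite[Section~3.3]{GHS}, except that slightly more decay in $v$ is assumed there.

\section{Propagation of upper bounds}\label{sec:propagation}

The theorem follows from the next estimate, which is the counterpart of~\cite[Lemma~4.1]{GHS}.

\begin{lemma}\label{lem:contact}
Let $\Q$ be $\QL$ or $\QB$, and let $m>m_0$. Suppose that $f\in C^2(\R^d)$ is nonnegative and that $\brak{\cdot}^mf$ has a positive global maximum at $v$. Then, with $C$ of the form stated in Theorem~\ref{thm:main},
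\[
    \Q(f,f)(v)\le C\brak{v}^{n}f(v)^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $N(t)=\norm{f(t)}_{L^\infty_n}$ is continuous, since $\brak{v}^nf$ is continuous and vanishes at infinity. For $\eps>0$, let
\[
    g(t,x,v)=\brak{v}^mf(t,x,v)\exp\left(-\eps t-C\int_0^tN(\tau)\dd\tau\right).
\]
Suppose that $\sup g>\norm{f_{\rm in}}_{L^\infty_m}$. Then $g$ attains a positive maximum at some $(t_0,x_0,v_0)$ with $t_0>0$. The left derivative of $t\mapsto g(t,x_0+(t-t_0)v_0,v_0)$ at $t_0$ is nonnegative, and Lemma~\ref{lem:contact} applies to $f(t_0,x_0,\cdot)$ at $v_0$. Hence, at $(t_0,x_0,v_0)$,
\[
    (\eps+CN)f\le(\partial_t+v_0\cdot\nabla_x)f=\Q(f,f)\le C\brak{v_0}^nf^2\le CNf .
\]
This is impossible, because $f>0$ there. Thus $g\le\norm{f_{\rm in}}_{L^\infty_m}$, and~\eqref{eq:main} follows as $\eps\to0$.
\end{proof}

\section{The even part at a contact point}\label{sec:even}

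From now on, $f$ and $v$ are as in Lemma~\ref{lem:contact}, and $F$ is given by~\eqref{eq:F}. The following bounds serve for both operators.

\begin{lemma}\label{lem:even}
There are a set $P\subset\{|z|>1/2\}$ and a constant $K$, the latter depending only on $m$ and $m_0$, such that:
\begin{enumerate}
    \item[(i)] if $z\in P$, then $F(y)\le\big(1+|y|^2/|z|^2\big)^{-m_0/2}$ for every $y\perp z$;
    \item[(ii)] if $z\notin P$, then $F(z)\le K\brak{z}^{-m}$ and $F(z)\le1+K|z|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=|v|e$ with $|e|=1$, and let
\[
    G(\lambda)=\tfrac12\big((1+\lambda)^{-m/2}+(1-\lambda)^{-m/2}\big)
    \quad\text{for }|\lambda|<1,\qquad G(\pm1)=+\infty .
\]
This function is even and convex, hence nondecreasing in $|\lambda|$. By hypothesis,
\[
    \frac{f(v\pm Rz)}{f(v)}\le\frac{R^m}{\brak{v\pm Rz}^m}
    =\Big(\brak{z}^2\pm\frac{2|v|}R\,e\cdot z\Big)^{-m/2}.
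\]
Averaging over the two signs and using $|v|\le R$, we find
\begin{equation}\label{eq:barrier}
    F(z)\le\bb(z)\coloneqq\brak{z}^{-m}\,G\Big(\frac{2\,e\cdot z}{\brak{z}^2}\Big)
    =\tfrac12\big(|z+e|^{-m}+|z-e|^{-m}\big).
\end{equation}
The function $G^{-2/m}$ is nonnegative, even, smooth near $0$, and equal to $1$ at $0$. So there is $A=A(m)>0$ with $G(\lambda)^{-2/m}\ge1-A\lambda^2/4$ on $[-1,1]$. Consequently,
\begin{equation}\label{eq:barrier_bound}
    \bb(y)^{-2/m}\ge1+|y|^2-A(e\cdot y)^2\qquad\text{for all }y\in\R^d .
\end{equation}
Since $m>m_0$, we can fix $\delta\in(0,1/2)$ such that
\begin{equation}\label{eq:delta}
    \frac m{m_0}(1-A\delta^2)\ge\frac1{(1-\delta)^2} .
\end{equation}
We take $P=B_\delta(e)\cup B_\delta(-e)$.

Let $z\in P$ and $y\perp z$. Then $|z|\ge1-\delta$, and $|e\cdot y|=|(e\mp z)\cdot y|\le\delta|y|$ for the appropriate sign. By~\eqref{eq:barrier_bound}, Bernoulli's inequality, and~\eqref{eq:delta},
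\[
    \bb(y)^{-2/m_0}\ge\big(1+(1-A\delta^2)|y|^2\big)^{m/m_0}
    \ge1+\frac m{m_0}(1-A\delta^2)|y|^2\ge1+\frac{|y|^2}{|z|^2} .
\]
This proves (i).

If $z\notin P$, then $\brak{z}\le2+|z\pm e|\le(1+2/\delta)|z\pm e|$ for both signs, so~\eqref{eq:barrier} gives the first bound in (ii). For $|z|\ge1/2$, the second bound follows from the first after enlarging $K$. For $|z|\le1/2$, it follows from Taylor's theorem, since $\bb$ is smooth and even there and $\bb(0)=1$.
\end{proof}

\section{The contact point estimate for the Landau equation}\label{sec:Landau}

\begin{proof}[Proof of Lemma~\ref{lem:contact} when $\Q=\QL$]
We bound the integrand of~\eqref{eq:Landau_form}. Let $z\in P$. The two sides of Lemma~\ref{lem:even}(i) agree at $y=0$, so we may compare their Laplacians on $z^\perp$ at that point:
\[
    |z|^2\tr\big(\Pi(z)D^2F(0)\big)\le-(d-1)\,m_0 .
\]
As $m_0>n$, the integrand is nonpositive on $P$. Next, Lemma~\ref{lem:even}(ii) applies near the origin and gives $D^2F(0)\le2K\Id$. It also gives $F(z)\le K\brak{z}^{-m}$ off $P$. Therefore
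\[
    \frac{\QL(f,f)(v)}{R^nf(v)^2}\lesssim1+\int_0^\infty\brak{r}^{-m}(r^2+n)\,r^{n-1}\dd r .
\]
The integral converges at infinity because $m>n+2$. It converges at the origin both when $n>0$ and when $n=0$.
\end{proof}

\section{The contact point estimate for the Boltzmann equation}\label{sec:Boltzmann}

\begin{proof}[Proof of Lemma~\ref{lem:contact} when $\Q=\QB$]
Fix $\theta\in(0,\pi)$, $r>0$, and $(\xi,\eta)\in\cO$. Put $y=sr\xi$ and $z=cr\eta$, so that $y\perp z$. We claim that the integrand of~\eqref{eq:J} satisfies
\begin{equation}\label{eq:pointwise}
    I\coloneqq F(y)F(z)-c^{m_0}F(z)-s^{m_0}F(y)\lesssim\min(s,c)^2\,\brak{r}^{2-m}.
\end{equation}
Both sides are unchanged when $(y,s)$ and $(z,c)$ are exchanged. Since $F\ge0$,
\[
    I\le F(z)\big(F(y)-c^{m_0}\big).
\]
If $z\in P$, then Lemma~\ref{lem:even}(i) gives $F(y)\le(1+s^2/c^2)^{-m_0/2}=c^{m_0}$, so $I\le0$. By symmetry, $I\le0$ if $y\in P$. If neither point lies in $P$, we may assume by symmetry that $s\le c$, so that $c\ge1/\sqrt2$. Lemma~\ref{lem:even}(ii) and the inequality $c^{m_0}=(1-s^2)^{m_0/2}\ge1-\frac{m_0}2s^2$ then yield
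\[
    I\le K\brak{cr}^{-m}\Big(Ks^2r^2+\frac{m_0}2s^2\Big)\lesssim s^2\brak{r}^{2-m}.
\]
This proves~\eqref{eq:pointwise}. Inserting it into Lemma~\ref{lem:Boltzmann_form} and using $0<n<m-2$, we conclude that
\[
    \frac{\QB(f,f)(v)}{R^nf(v)^2}
    \lesssim\int_0^\pi s^2\beta(\theta)\dd\theta\int_0^\infty\brak{r}^{2-m}\,r^{n-1}\dd r
    \lesssim\Lambda . \qedhere
\]
\end{proof}

\end{document}
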